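# Thermalization of a boost-invariant non-Abelian plasma: free streaming and universality after weak boundary sourcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly coupled boost-invariant plasma can be produced holographically by a quench γ(τ) of the boundary metric. Numerical studies of selected profiles find hydrodynamic behaviour within about 1 fm/c of the end of the quench. We treat all smooth quenches $\gamma=a\,g(\tau)$ of finite duration and small amplitude, with error bounds for the full nonlinear Einstein equations. As $a\to0$ the profile enters only through an explicit quadratic functional $E[g]$, which fixes a time $\ell=(a^2E)^{-1/3}$. Up to a fixed fraction of $\ell$, the stress-energy tensor follows a universal curve that starts from free streaming. A horizon always forms, and we compute its area. Hydrodynamization takes at least a constant times $\ell$, so the delay is unbounded in units of the temperature at the end of the quench.

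## 1. Introduction

The time that an expanding, strongly coupled plasma needs to become a viscous fluid is a basic input in the description of heavy ion collisions. It is read from
$$T^\mu_\nu=\frac{N_c^2}{2\pi^2}\,\mathrm{diag}(-\epsilon,p_\perp,p_\perp,p_\parallel),$$
which holography [1] relates to a solution of the 5D Einstein equations. Chesler and Yaffe [2] proposed to create the plasma from the vacuum by deforming the boundary metric. Bellantuono, Colangelo, De Fazio and Giannuzzi [3] evolved several deformations numerically. In each case a horizon formed, and $\epsilon$ was hydrodynamic at the end of the quench. The pressures followed within about 1 fm/c, for an effective temperature of 500 MeV. Surveys of initial states [4] also find hydrodynamization on the thermal time scale.

Less is known analytically. Bhattacharyya and Minwalla [5] treated weak sources without expansion in perturbation theory; in four dimensions the resulting temperature scales as $|a|^{1/2}$. The stability theorems of [6] concern perturbations of an existing static black hole. For boost-invariant flow, free streaming cannot persist at late times [7], and data that are regular at $\tau=0$ have finite initial energy density [8]. No early-time attractor was found in [9], and its existence at strong coupling is discussed as an open question in [10].

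Here we determine the dependence on the profile, the question raised in [3], for all weak quenches. This goes beyond the works above in three respects. The statements hold for an arbitrary profile, with nonlinear error bounds. They exhibit a universal early evolution at strong coupling, with $\epsilon\propto1/\tau$ and $p_\parallel/\epsilon\to0$. They also show that the time scale is $|a|^{-2/3}$, so the short delay found in [3] does not hold for all quenches.

Two tools are borrowed: estimates along characteristics in a Bondi-type gauge [11], and the completion of a high-order approximate solution by a rough stability estimate [12].

## 2. Boundary sourcing

### 2.1 Einstein equations

The boundary metric is
$$ds_4^2=-d\tau^2+e^{\gamma}dx_\perp^2+\tau^2e^{-2\gamma}dy^2,\qquad \gamma=a\,g(\tau).\tag{1}$$
The profile $g\not\equiv0$ is smooth, vanishes for $\tau\le\tau_i$ with $\tau_i>0$, and is constant for $\tau\ge\tau_f$. This includes the pulse sequences of [2,3]. The bulk is pure AdS$_5$ at $\tau_i$.

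The bulk metric of [2] is $2dr\,d\tau-A\,d\tau^2+\Sigma^2(e^Bdx_\perp^2+e^{-2B}dy^2)$. We replace $r$ by a coordinate $z$ defined by $S\equiv\Sigma^3=t/z^3$, and write
$$t=\tau+z,\qquad u=\tau+2z,\qquad q_\pm=3t\pm z,\qquad \xi=z/t .$$
With $B=b-\frac23\log t$,
$$ds_5^2=z^{-2}\left[-Nh\,d\tau^2-2N\,d\tau\,dz+e^{b}dx_\perp^2+t^2e^{-2b}dy^2\right].\tag{2}$$
The boundary is at $z=0$, and the vacuum is $b=0$, $N=h=1$. The null derivatives are $\partial_r=-(z^2/N)\partial_z$ and $D=\partial_\tau-\frac h2\partial_z$. Define $k$, $\mu$ and $M$ by
$$k=1-h=\frac{4z^4\mu}{q_-},\qquad M=\frac{\mu}{N}+\frac{q_+}{4z^4}\Big(1-\frac1N\Big).\tag{3}$$
Then $DS=q_+/(2z^4)-2\mu$. Equations (4e), (4a) and (4b) of [2] become
$$\partial_z\log N=\frac{z}{q_-}\Big(2b_z-\frac32\,t\,b_z^2\Big),\qquad N(\tau,0)=1,\tag{4a}$$
$$\mu_z=3t\,(N-1)/z^5,\tag{4b}$$
$$\partial_z(S^{1/2}X)=S^{-1/2}\Big[\mu\Big(b_z-\frac2{3t}\Big)-\frac{q_+b_z}{4z^4}\Big],\tag{4c}$$
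$$Db=X+\frac k{3t},\tag{4d}$$
where $X=DB+1/(3t)$. Equation (4d) of [2], written as $D(\Sigma^4-2\Sigma^2\,\partial_r\Sigma\,D\Sigma)=\Sigma^3\,\partial_r\Sigma\,(DB)^2$, becomes
$$DM+\frac{q_++kz}{3tq_-}M=\frac{3t}{4z^3}\Big[\frac1N\Big(X-\frac1{3t}\Big)^2-\frac1{9t^2}\Big]+\frac{zq_+\mu}{3tq_-^2}.\tag{5}$$
From (3), (4a) and (4b) we also have
$$M_z=\Big(\frac{q_+}{4z^4}-M\Big)\partial_z\log N.\tag{6}$$

Given (4), the Bianchi identities imply the transverse Einstein equation and $\partial_r(\Sigma^3\mathcal G_{DD})=0$, where $\mathcal G=0$ denotes the Einstein equations. It therefore suffices to impose (5) at one point of each slice, and we choose $z=\tau$.

After the quench, the dictionary $\epsilon=-\frac34a_4$ of [2], together with conservation and tracelessness, gives
$$\tau\epsilon=\mu(\tau,0)=M(\tau,0),\qquad p_\parallel=-(\tau\epsilon)',\qquad p_\perp=\tfrac12(\epsilon-p_\parallel).\tag{7}$$
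We shall find that $\tau\epsilon$ is Lipschitz. Bounds on pressures are meant wherever its derivative exists.

To include the source, let $\chi(z)$ be a cutoff equal to 1 near $z=0$ and supported in $z<1$, and write
$$b=\gamma+\chi\left[\gamma_1z+\gamma_2z^2+\gamma_3z^3+(\gamma_4z^4+\gamma_5z^5)\log z\right]+\varphi,\qquad\varphi=O(z^4).\tag{8}$$
The integration constant in (4c) is fixed by excluding a term $z^{3/2}$ in $X$. Near the boundary the leading part of $X$ is then $\mathcal Xb$, where (taking the finite part if necessary)
$$\mathcal Xf=-\tfrac34z^{3/2}\!\int_0^z z'^{-5/2}f_z\,dz',\qquad \Big(\tfrac12\partial_z+\mathcal X\Big)z^n=\frac{n(n-4)}{2n-5}z^{n-1}.\tag{9}$$
Hence the $\gamma_n$ can be chosen recursively so that (4d) holds up to $O(z^4)$ when $\varphi=0$. They are polynomials in $1/\tau$ and derivatives of $\gamma$, and vanish outside the quench. In particular $\gamma_1=\gamma'$ and $\gamma_2=(\gamma''-\gamma'/\tau)/4$.

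The state on a slice is $\Psi=(\varphi,m)$, with $m=M(\tau,\tau)$. It determines $N$, $\mu$ and $X$ through (4a–c). Equation (4d) and $m'=[DM+(1+h/2)M_z]_{z=\tau}$ form a closed evolution system, which we denote by $\mathcal P(\Psi)=0$.

### 2.2 A stability estimate

We write $f\prec w$ if $|(z\partial_z)^if|\le c\,w$ for the derivatives in use. For a pair, $\Psi\prec\omega$ means
$$\varphi\prec\xi^4\omega,\qquad |m|\le c\,\tau^{-3}\omega(\tau,0).$$
For $K\ge0$ put
$$\rho=\max(t,2\tau),\qquad \varkappa=|a|(\tau^{1/4}+K\tau^{1/8})\rho^{5/4},\qquad \mathcal D=\{\tau\ge\tau_0,\ \varkappa\le\delta\}.\tag{10}$$
Let $\omega$ be $\varkappa^J$ or $\tau^{-1/2}\varkappa^J$, and let $\Omega=\rho^{-4}\omega$. With $\psi=z^{-1}\partial_z^3\varphi$, define on $\mathcal D$
$$\|\Psi\|_n=\sup\frac{\tau^3|m|}{\omega(\tau,0)}+\max_{i\le n}\sup\frac{|(z\partial_z)^i\psi|}{\Omega}.$$
This norm controls $\Psi\prec\omega$ with $n+3$ derivatives. Call a configuration $\eta$-small if, with $n+3$ derivatives and constant $\eta$,
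$$b_z\prec1/t,\qquad N-1\prec\xi^2,\qquad k\prec\xi^2t/\tau,\qquad X\prec1/\tau .$$

**Lemma 1.** There are $\eta,c,J_0$, depending only on $n$, such that the following holds for $J\ge J_0$.

(i) Two $\eta$-small configurations with the same source satisfy
$$\|\Psi-\Psi'\|_n\le c\|(\Psi-\Psi')(\tau_0)\|_n+c\|\tau(\mathcal P\Psi-\mathcal P\Psi')\|_n.$$

(ii) Let $n\ge1$ and let $\bar\Psi$ be $\eta/2$-small. Suppose that $\|\tau\mathcal P\bar\Psi\|_n\le A_0$ and $cA_0\omega\le\eta$ on $\mathcal D$. Then there is an exact solution with the same initial data and $\|\Psi-\bar\Psi\|_n\le A_0$.

*Proof.* The weight $\Omega$ is nondecreasing in $z$ and constant for $z\le\tau$. Since $Dt=(1+k)/2$, smallness gives
$$D\varkappa>0,\qquad D\Omega\ge\frac{J}{16\tau}\Omega .\tag{11}$$
Backward characteristics of $D$ therefore stay in $\mathcal D$. They do not reach $z=0$, where $h=1$.

Let $\Delta$ denote a difference, put $f=\Delta\varphi$, and normalize $\|\Delta\Psi\|_n=1$. Integrate (4a–c) in turn, pulling the monotone weight $\Omega$ out of each integral. With constants independent of $J$, this gives
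$$\Delta N\prec\xi^5\omega,\quad \Delta\mu\prec t^{-3}\omega,\quad \Delta k\prec\xi^4\omega,\quad \Delta X-\mathcal Xf\prec\xi^4\omega/\tau,\quad \mathcal Xf\prec\xi^3\omega/t.\tag{12}$$
For $\Delta X$ we used $\mu\prec1/(\tau z^2)$ and $q_+(z')/(3\sqrt{tt'})=1+O(\xi)$ for $z'\le z$. Each integration gains a derivative, so none is lost in (12).

Apart from the residuals $\mathcal P$, the differences thus obey
$$Df-\mathcal Xf\prec\xi^4\omega/\tau,\qquad |\Delta m'|\le c\,\tau^{-4}\omega(\tau,0).$$
Only the term $\Delta k\,b'_z$ uses $n+3$ derivatives of a $b_z$, and it involves the reference configuration $\Psi'$.

Apply $z^{-1}\partial_z^3$, and now let $\psi=z^{-1}\partial_z^3f$. The result is
$$D\psi+\frac{\psi-\Pi\psi}{4z}=G,\qquad \Pi\psi=\frac32\int_0^1\theta^{1/2}\psi(\theta z)\,d\theta,\qquad G\prec\Omega/\tau.\tag{13}$$
The singular term can be checked on powers of $z$ using (9). The commutators with $k\partial_z$ belong to $G$, because $k/z\prec1/\tau$.

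Consider (13) with given $h$ and $G$. Move $\Pi\psi$ to the right and integrate along characteristics. The resulting integral operator is positive. It is a contraction with factor $3/4$ for the weight $w=e^{c\tau}z^{-1/2}$, because
$$\Big(D+\frac1{4z}\Big)w\ge\frac w{2z},\qquad \Pi w=\frac32w .$$
So (13) has a unique solution with $\psi/w$ bounded. Since $\Pi\Omega\le\Omega$, positivity and (11) give
$$\sup|\psi|/\Omega\le\sup_{\tau_0}|\psi|/\Omega+16J^{-1}\sup\tau|G|/\Omega .$$

For derivatives, use $z\partial_z\Pi\psi=\frac32(\psi-\Pi\psi)$. The function $(z\partial_z)^i\psi$ obeys a transport equation with damping $(2i+1)/(4z)$. Its source consists of $(z\partial_z)^iG$, lower derivatives times $O(1/z)$, and derivatives of order at most $i$ times $O(1/\tau)$. The damping absorbs the $O(1/z)$ terms and (11) absorbs the $O(1/\tau)$ terms. The same bound therefore holds with $n$ derivatives, up to a factor depending only on $n$.

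Integrating the equation for $m$ also gains a factor $c/J$. For large $J$ the terms proportional to $\|\Delta\Psi\|_n$ can be absorbed, which proves (i).

For (ii), iterate, computing $h$, $G$ and $m'$ from the previous iterate. The estimate maps the ball $\|\Psi-\bar\Psi\|_n\le A_0$ into itself. It is a contraction in $\|\cdot\|_0$, since the only new term, $\Delta k\,\partial_z\psi$, is bounded by $cA_0\omega\,\Omega/t$ times the norm of the difference. ∎

The same proof solves the linearized system, with forcing and with any number of derivatives, on every bounded region.

By (5), (6) and (12), the expression for $\partial_\tau M$ changes by at most $c\,\Omega$, uniformly as $z\to0$. Hence a bound $\Delta\Psi\prec\omega$ implies, after the quench,
$$\tau^4\big(|\Delta\epsilon|+|\Delta p_\parallel|\big)\le c\,\omega(\tau,0).\tag{14}$$

### 2.3 The linearized evolution

Linearize about the vacuum and define
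$$H=\mu+\frac{q_+(N-1)}{4z^4}+\frac{b_z}{4z^2},\qquad \tilde H=\Big(1-\frac{2z}{3t}\Big)\mu+\frac{q_-(N-1)}{4z^4}+\frac{X}{2z^2}.$$
Substitution of the linearized equations (4) and (5) gives
$$4z^2H_z=q_-^{-2}\,\partial_z(q_-^2b_z),\qquad \Big(\partial_\tau-\tfrac12\partial_z\Big)H=\tfrac12\tilde H_z=\frac{\tau H-u\tilde H}{u^2-\tau^2}.\tag{15}$$
In coordinates $(u,\tau)$ there is thus a potential with $\Phi_u=H$ and $\Phi_\tau=\tilde H$. With $U=u^2$ and $V=\tau^2$, it satisfies
$$2(U-V)\Phi_{UV}=\Phi_U-\Phi_V .\tag{16}$$
This is the radial wave equation in 2+1 dimensions, and its axis $U=V$ is the AdS boundary. Its energy identity gives uniqueness when the first derivatives are $O(|\log z|)$, since no flux then crosses the axis.

Without a source, Poisson's formula gives
$$\frac H{2u}=\frac1\pi\int_0^1\sqrt{\frac{\theta}{1-\theta}}\;e\big(V+\theta(U-V)\big)\,d\theta,\qquad e(\tau^2)=\epsilon(\tau).\tag{17}$$
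If $w(d)$ denotes $H/2u$ on the slice $V=1$, with $d=U-1$, Abel inversion gives
$$e(1+d)=\int_0^1\frac{w(\theta d)+\theta d\,w'(\theta d)}{\sqrt{1-\theta}}\,d\theta.\tag{18}$$

Let $\Psi_*$ be the linear solution with $\epsilon=1/\tau$. Differentiating (17) shows that $H_z\prec\tau/t^2$. Integrating the first identity in (15), and taking $z\to\infty$ in (17), we obtain
$$\Psi_*\prec\tau t^2,\qquad H_*(\tau,\infty)=4/\pi.\tag{19}$$

**Lemma 2.** Let $\beta>2$, $\beta\ne3$. Suppose that a source-free linear solution satisfies $\Psi\prec t^\beta$ at $\tau_0$, with all derivatives. If $\beta<3$, suppose also that $H(\tau_0,\infty)=0$. Then $\Psi\prec t^\beta$ for all $\tau\ge\tau_0$, uniformly in $\tau_0$.

*Proof.* By scale invariance take $\tau_0=1$. The first identity in (15) shows that $\Psi\prec t^\beta$ is equivalent to $H_z\prec t^{\beta-4}$ and $|H(\tau,0)|\le c\tau^{\beta-3}$. The hypotheses thus give $H\prec t^{\beta-3}$ initially, that is,
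$$|w|+(1+d)\,|(d\,\partial_d)^iw'|\le c\,(1+d)^{\beta/2-2}.$$
The exponent exceeds $-1$, and $\theta(1+d)\le1+\theta d$. Hence (18) gives the same bounds for $e$.

In (17) the argument of $e$ lies between $\theta U$ and $U$, and exceeds 1 by at least $\theta(U-V)$. Differentiating under the integral therefore gives $H\prec t^{\beta-3}$ and $H_z\prec t^{\beta-4}$ on every later slice. ∎

## 3. Results

Define
$$\sigma=g''+\frac{5}{3\tau}g',\qquad \hat\sigma(\nu)=\int_0^\infty\tau J_0(\nu\tau)\,\sigma(\tau)\,d\tau,$$
$$E[g]=\frac{3\pi^2}{128}\int_0^\infty\nu^2\hat\sigma(\nu)^2\,d\nu,\qquad \ell=(a^2E)^{-1/3}.\tag{20}$$
We have $E>0$, because $\sigma=0$ would make $\tau^{5/3}g'$ constant and hence $g=0$.

**Theorem.** There are $s_0>0$ and a function $F$ on $(0,s_0]$, both independent of the quench, with
$$F(s)=s^3+O(s^6),\qquad 3F-sF'=O(s^6),$$
and with the following properties. For every profile $g$ and all sufficiently small $a\neq0$, the Einstein equations have a regular solution up to the boundary time $s_0\ell$. Below, $\tau_f\le\tau\le s_0\ell$, $s=\tau/\ell$, and error constants may depend on $g$.

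1. *Universality.*
$$\tau^4\epsilon=F(s)+O(|a|\tau),\qquad \tau^4p_\parallel=3F(s)-sF'(s)+O(|a|\tau).\tag{21}$$

2. *Free streaming.*
$$\epsilon=a\,\epsilon_1+\frac{a^2E}{\tau}\Big[1+O(\tau^{-1/2}+s^{3/2})\Big],\qquad \epsilon_1=-\frac12\int\frac{\tau'\sigma(\tau')\,d\tau'}{(\tau^2-\tau'^2)^2}=O(\tau^{-4}).\tag{22}$$
In the window $|a|^{-1/3}\ll\tau\ll|a|^{-2/3}$ one has $\tau\epsilon/(a^2E)\to1$ and $p_\parallel/\epsilon\to0$.

3. *Horizon.* For $\tau_f\ll\tau\ll\ell$ there is an apparent horizon, with area per unit rapidity and transverse area
$$\Sigma_h^3=\Big(\frac4\pi\,a^2E\Big)^{2/3}\big(1+o(1)\big).\tag{23}$$

Let $\tau^*$ and $\tau_p$ be the times after which $\epsilon$ and $p_\parallel/p_\perp$, respectively, stay within 5% of the second-order hydrodynamic expressions used in [3]. The scale $\Lambda$ in those expressions may have any value.

**Corollary.** There is an absolute constant $s_1>0$ such that $\tau^*,\tau_p\ge s_1\ell$ for every $g$ and all sufficiently small $a$. If $a\epsilon_1(\tau_f)>0$, and $T_{\rm eff}$ is defined by $\epsilon=\frac34\pi^4T_{\rm eff}^4$, then
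$$(\tau_p-\tau_f)\,T_{\rm eff}(\tau_f)\ge c(g)\,|a|^{-5/12},\qquad c(g)>0 .\tag{24}$$

For the proofs, choose the unit of length so that $E=1$, and hence $\ell=|a|^{-2/3}$. We first construct the formal series $\Psi=\sum a^j\Psi_j$. Its coefficients solve forced linear problems, so they exist by Section 2.2.

### 3.1 First order

Equations (8) and (15) give $4z^2H_z=\sigma/2+O(z)$. Therefore
$$H=-\frac{\sigma}{8z}+O(|\log z|),\qquad \tilde H=\frac{\sigma}{8z}+O(|\log z|).$$
These are the singularities of a line source on the axis in (16). By uniqueness, the solution is the retarded one:
$$\Phi_1=\frac12\int_0^\tau\frac{\tau'\sigma(\tau')\,d\tau'}{\sqrt{(u^2-\tau'^2)(\tau^2-\tau'^2)}}.\tag{25}$$
Evaluating $\Phi_u$ at $u=\tau\ge\tau_f$ gives $\epsilon_1$ in (22).

Outside the bounded set $\mathcal K=\{\tau\le2\tau_f,\ z\le1\}$, we have $|\partial_u^i\Phi_1|\le c\,\tau^{-1}u^{-1-i}$. It follows from (15) that
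$$\Psi_1\prec t/\tau,\qquad \mu_1,\,M_1\prec\tau^{-1}t^{-2},\tag{26}$$
the second bound holding outside $\mathcal K$. As $z\to\infty$, the definition of $\tilde H$ gives
$$X_1=\frac z2I'(\tau)+O(1),\qquad I(\tau)=\int_0^\tau\frac{\tau'\sigma(\tau')\,d\tau'}{\sqrt{\tau^2-\tau'^2}}=\int_0^\infty\hat\sigma(\nu)\sin\nu\tau\,d\nu .\tag{27}$$

### 3.2 Higher orders

Put $\omega_j=(\tau^{1/4}t^{5/4})^j$. We claim that
$$\Psi_j\prec\omega_j,\qquad \Psi_j-\tilde\Psi_j\prec\tau^{-1/2}\omega_j,\tag{28}$$
where the tilde refers to any other profile with $E=1$. For $j=1$ this follows from (26).

Suppose that the first bound holds up to order $j$. Successive integration of (4a–c) gives, outside $\mathcal K$,
$$b_{j,z}\prec\frac{\xi^3\omega_j}{t},\quad N_j\prec\xi^5\omega_j,\quad \mu_j\prec\frac{\omega_j}{\tau t^2},\quad k_j\prec\frac{\xi^4t\,\omega_j}{\tau},\quad X_j\prec\frac{\xi^3\omega_j}{\tau}.\tag{29}$$
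Here $\mu_{j,z}\prec t^{-4}\omega_j$. This yields the stronger bound $\mu_j\prec t^{-3}\omega_j$ for $j\ge3$, and (26) yields it for $j=1$.

The nonlinear terms in (4d) are $kb_z/2$ and the nonlinear parts of $k/3t$ and $X$. The last of these comes only from the term containing $\mu$ in (4c). Since $\omega_i\omega_j=\omega_{i+j}$, each is $\prec\xi^4\omega_j/\tau$ at order $j$. The nonlinear terms in $m'$ are $O(\tau^{-4}\omega_j(\tau,0))$. In $\mathcal K$ the forcing is $\prec z^4$ by the choice of (8), and the contributions of $\mathcal K$ to the radial integrals obey (29). The forcing for $\Psi_j$ is thus $\prec\omega_j/\tau$. The estimates are multilinear, so replacing one factor by a difference gains $\tau^{-1/2}$.

**Order two.** By (26), the forcing obeys the better bound $\tau^{-7/2}t^{5/2}$. At each time, subtract from it the multiple of $\Psi_*$ that has the same $H(\tau,\infty)$. This multiple is $O(\tau^{-4})$. Apply Duhamel's formula, and Lemma 2 with $\beta=5/2$ to the rest. We obtain
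$$\Psi_2-E_2\Psi_*\prec t^{5/2},\qquad H_2(\tau,\infty)=\frac4\pi E_2+O(\tau^{-3})\tag{30}$$
for some constant $E_2$, where $H_2$ is the linear functional $H$ evaluated on $\Psi_2$.

To find $E_2$, take $z\to\infty$ in the order $a^2$ part of (5). By (26) and (29), only $\partial_\tau M_2$ and $3tX_1^2/(4z^3)$ survive. Hence
$$\mu_2(\tau,\infty)=M_2(\tau,\infty)=\frac3{16}\int_0^\tau I'(\tau')^2\,d\tau'.\tag{31}$$
The quadratic terms in (6) show that $M_2(\tau,\infty)-H_2(\tau,\infty)=O(\tau^{-3})$. Parseval's identity applied to (27) now gives
$$E_2=\frac{3\pi}{64}\int_0^\infty I'^2\,d\tau=\frac{3\pi^2}{128}\int_0^\infty\nu^2\hat\sigma^2\,d\nu=E .$$
With (19), this proves both bounds in (28) for $j=2$.

**Orders $j\ge3$.** Lemma 2 applies with $\beta=5j/4>3$. Duhamel's formula bounds $\Psi_j$ and $\Psi_j-\tilde\Psi_j$ by $t^{5j/4}$ times, respectively,
$$\int^\tau\tau'^{\,j/4-1}d\tau'\le c\,\tau^{j/4},\qquad \int^\tau\tau'^{\,j/4-3/2}d\tau'\le c\,\tau^{j/4-1/2}.$$
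This completes the induction.

Comparing $g$ with $-g$ in (28) shows in addition that
$$\Psi_j\prec\tau^{-1/2}\omega_j\qquad\text{for odd } j.\tag{32}$$

### 3.3 The exact solution

Fix $n=3$ and $J\ge\max(J_0,4)$, and set $\bar\Psi=\sum_{j<J}a^j\Psi_j$. Compare $g$ with one fixed reference profile. By (28), the constants in the bounds above have the form $c_j+c_j(g)\tau^{-1/2}$, with $c_j$ independent of $g$. Taking $K=K(g)$ large in (10) absorbs the second term and the contributions of $\mathcal K$. Thus $a^j\Psi_j\prec\varkappa^j$ with absolute constants, and likewise for (29).

The equations depend analytically on the quantities in (29), and $\mathcal P\bar\Psi$ starts at order $a^J$. For a sufficiently small absolute $\delta$, the configuration $\bar\Psi$ is therefore small and $\mathcal P\bar\Psi\prec\varkappa^J/\tau$. Lemma 1 gives an exact solution, unique among small configurations, with
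$$\Psi=\bar\Psi+R,\qquad R\prec\varkappa^J\quad\text{on }\mathcal D .\tag{33}$$

At the boundary, $\varkappa=2^{5/4}s^{3/2}(1+K\tau^{-1/8})$. So for small $a$ the region $\mathcal D$ contains the boundary up to $s_0\ell$, with $s_0$ absolute. Equations (14), (25), (28), (30) and (33) give (22). Since $\Psi_*$ has $p_\parallel=0$, they also give
$$\tau^4p_\parallel=O\big(|a|+a^2\tau^{5/2}+s^{9/2}\big).$$
This proves part 2.

### 3.4 Universality

Take two profiles with $E=1$ and a common $K$, and start at a time $\tau_0$ when both quenches have ended. Write the two solutions as $\bar\Psi+R$ and $\bar\Psi'+R'$. Since the second is exact,
$$\mathcal P(\bar\Psi+R')=\big[\mathcal P(\bar\Psi+R')-\mathcal P\bar\Psi-\mathcal P(\bar\Psi'+R')+\mathcal P\bar\Psi'\big]+\big[\mathcal P\bar\Psi-\mathcal P\bar\Psi'\big].$$
Every term in the first bracket contains both $R'$ and $\bar\Psi-\bar\Psi'$. The second bracket is a Taylor remainder of order $J$ in which one factor is a difference. By (12), (28) and (29), both are $\prec\tau^{-3/2}\varkappa^J$.

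Apply Lemma 1(i), with $n=0$ and $\omega=\tau^{-1/2}\varkappa^J$, to $\bar\Psi+R$ and $\bar\Psi+R'$. It gives $R-R'\prec\tau^{-1/2}\varkappa^J$. The two exact solutions therefore satisfy
$$\Psi-\Psi'\prec\tau^{-1/2}\varkappa.\tag{34}$$
By (14), their values of $\tau^4\epsilon$ and $\tau^4p_\parallel$ differ by $O(|a|\tau)=O(|a|^{1/3}s)$.

Now choose the second profile to be $g_\lambda(\tau)=\lambda^{3/2}g(\tau/\lambda)$, with $\frac12\le\lambda\le1$. It has $E=1$, and all constants are uniform in $\lambda$. The solution for $(a,g_\lambda)$ is a dilation of the solution for $(a\lambda^{3/2},g)$. Writing $F_a(s)$ for $\tau^4\epsilon$ at $\tau=s\ell$, we find
$$|F_a(s)-F_{a\lambda^{3/2}}(s)|\le c\,|a|^{1/3}s .$$
Summing the geometric series shows that $F_a$ converges to a limit $F$, with error $O(|a|^{1/3}s)$. The same argument applies to the pressure, and in the bulk to $b-\gamma$, $N$ and $h$.

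By (34), the limit does not depend on $g$ or on the sign of $a$. By (32), the odd orders in (33) disappear in the limit. Order two gives $s^3$ in the energy density and zero in $p_\parallel$. The remaining terms are $O(s^6)$. This proves part 1.

### 3.5 The horizon

Take $z=\zeta\ell$ with $\zeta$ in a compact subset of $(0,\infty)$, and $\tau_f\ll\tau\ll\ell$. There $\varkappa=O(s^{1/4})$, so these points lie in $\mathcal D$. The contributions to $\ell^3\mu$ are as follows:

- Order one is $O(|a|^{1/3})$, by (26).
- Order two is $4/\pi+O(\tau^{-3}+s^{1/2})$, by (31) and $\mu_{2,z}\prec t^{-4}\omega_2$.
- The higher orders and the remainder are $O(\varkappa^3)$.

Therefore
$$\ell^3DS=2\zeta^{-3}-\frac8\pi+o(1).$$
By (4b), $\partial_zDS=-6Nt/z^5<0$. So $DS$ has exactly one zero on the slice, at $\zeta^3=\pi/4+o(1)$. The surfaces beyond it are trapped, because $S_z<0$. At the zero, $S=(\zeta\ell)^{-2}(1+o(1))$, which is (23). ∎

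### 3.6 Thermalization time

We now prove the Corollary. Put $x=\tau^{-2/3}$. The hydrodynamic expression for $p_\parallel/p_\perp$ is a quadratic polynomial in $x$ with constant term 1. By equivalence of norms on such polynomials, its maximum modulus on any interval $[\tau,2\tau]$ exceeds an absolute positive constant, whatever $\Lambda$ is. By (21), the true ratio is $O(s^3)+o(1)$ on $[s\ell,2s\ell]$. The 5% criterion therefore fails there if $s$ is a sufficiently small constant.

The hydrodynamic expression for $\tau^{4/3}\epsilon$ is also quadratic in $x$. By (21), the true value is within 10% of $a^2E\,x^{-1/2}$ on $[s\ell/L,s\ell]$, for small $s$, fixed $L$ and small $a$. Let $x_1$ be the largest value of $x$ in this range. A quadratic that is $O(x_1^{-1/2})$ on $[x_1/2,x_1]$ is $O(x_1^{-1/2})$ on all of $[0,x_1]$. For large $L$ it cannot match $x^{-1/2}$ at the other end of the range.

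Hence $\tau^*,\tau_p\ge s_1\ell$. The same argument works at any fixed order of the gradient expansion.

Finally, $\epsilon(\tau_f)=a\epsilon_1(\tau_f)+O(a^2)$. Thus $T_{\rm eff}(\tau_f)$ is of order $|a|^{1/4}$, and (24) follows. ∎

The sign condition is met by the pulse shapes of [3]. For $g$ of compact support, two integrations by parts give
$$\epsilon_1(\tau)=-\frac43\int g(\tau')\,\frac{\tau'(2\tau^2+7\tau'^2)}{(\tau^2-\tau'^2)^4}\,d\tau'.$$
This is negative whenever $g\ge0$. So (24) applies to model $\mathcal A$ of [3] multiplied by a small negative amplitude. With $T_{\rm eff}(\tau_f)=500$ MeV, the delay then exceeds any prescribed number of fm/c. A small positive amplitude leaves a negative energy density at $\tau_f$.

## 4. Conclusions

After any weak boost-invariant quench, the strongly coupled plasma enters a free-streaming stage, with energy $a^2E[g]$ per unit rapidity and transverse area. A horizon with area (23) is already present during this stage. Up to $s_0\ell$, the subsequent evolution is described by one function $F$, whatever the number and shape of the pulses.

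The limit geometry has a trapped surface at arbitrarily small $s$ and $\epsilon\propto1/\tau$, so it lies outside the regular class of [8]. Its universality comes from the weak-source limit, and does not conflict with the absence of an attractor for the data of [9].

The short delays found in [3] refer to amplitudes of order one. For weak quenches the delay grows at least as $|a|^{-2/3}$, and the temperature at the end of the quench does not control it. This is compatible with $\tau_pT_{\rm eff}(\tau_p)$ being of order one, as found in [2,4].

The evolution beyond $s_0\ell$ is not established here, and the constants $s_0$ and $s_1$ are not evaluated. Two consequences are therefore conditional.

First, suppose that the solution remains regular and reaches Bjorken flow, so that $\Sigma_h^3\to\pi^3\Lambda^2$. The horizon area does not decrease, and (23) gives
$$\Lambda\ge\pi^{-3/2}\Big(\frac4\pi\,a^2E\Big)^{1/3}(1-o(1)).$$

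Second, the region of convergence extends behind the apparent horizon at small $s$. All the data that can affect the later boundary evolution thus converge to one state. If this state hydrodynamizes, and $\Lambda$ and $\tau_p$ depend continuously on the data, then $\Lambda\ell$ and $\tau_p/\ell$ tend to pure numbers. A single numerical evolution would then fix them for all weak quenches.
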